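\documentclass[amsmath,twocolumn,letterpaper]{revtex4}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Sharp Convergence Law for the Free Energy\\
from Block Tensor Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tensor renormalization-group methods keep $D$ states per bond and are
observed to converge as $D$ grows. We determine the optimal rate for
the triangular-lattice Ising ferromagnet, among all transformations
that join a tensor to its mirror image and truncate with orthogonal
projectors. The smallest attainable free-energy error, at the worst
temperature, is $D^{-4+o(1)}$. Both the upper and the lower bound are
proved. At a distance $D^{-s}$ above the critical temperature, with
$0<s\le6/5$, the exact exponent is $4+(6-5s)^2/(12s)$. The critical
temperature is recovered to within $D^{-2+o(1)}$. The proof rests on
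two inequalities, valid for every mirror-symmetric network, that
compare the accumulated error with the discarded weight per unit area.
\end{abstract}

\maketitle

\section{Introduction}

The tensor renormalization group (TRG) of Levin and Nave \cite{LN}
coarse-grains a partition function while keeping at most $D$ states
on each bond. Hinczewski and Berker \cite{HB} followed its flows for
the triangular-lattice Ising ferromagnet. They found that the largest
relative error of the free energy over all temperatures falls from
$9\times10^{-4}$ at $D=4$ to $7\times10^{-6}$ at $D=24$. Later
variants use the environment of a bond \cite{SRG}, block tensors in
pairs (HOTRG) \cite{HOTRG}, or place weights on the bonds
\cite{BTRG}. Rates of convergence have been estimated from fits. For
the critical square-lattice Ising model, Evenbly reports $D^{-3.02}$
for TRG \cite{Evenbly}, and Ueda, Okunishi, and Nishino report
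$0.034D^{-4}$ for HOTRG \cite{UON}. The heuristic theory of
finite-entanglement scaling for matrix product states gives the
nearby exponent $4.07$ \cite{PMTM}. Rigorous work has concentrated on
untruncated maps near the high- and low-temperature fixed points
\cite{KR}. We know of no published proof of a rate that holds through
the critical point.

Here we prove that, for the model of Ref.~\cite{HB}, block
renormalization can reach an error $D^{-4+o(1)}$ uniformly in
temperature, and that no choice of projectors improves this exponent.
The result concerns optimal truncation in the geometry of HOTRG. It
does not assert that a particular local singular-value rule is
optimal. The main difficulty is that truncations at different scales
and in different directions do not commute, so that their errors
might reinforce or cancel. Propositions 1 and 2 control both
possibilities. We also use reflection positivity \cite{FILS}, the
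relation between R\'enyi entropies and truncation errors
\cite{VC,CL}, and the observation that a renormalized bond carries
the spectra of two corners \cite{UON}.

\section{Block renormalization-group transformation}

Let $A$ be a real tensor with left, right, bottom, and top legs, each
carrying a Euclidean space. Tile a torus with $M\times N$ copies of
$A$, where $M,N\in\{2,4,8,\ldots\}$, so that neighbors are mirror
images. A row of tiles defines an operator $\mathsf R$ from its bottom
legs to its top legs, and a column defines an operator $\mathsf C$
from left to right. In terms of Schatten norms, the contraction is
\begin{equation}\label{eq:Z}
Z_{M,N}(A)=\|\mathsf R\|_N^N=\|\mathsf C\|_M^M .
\end{equation}
Put $\|A\|_{M,N}=Z_{M,N}(A)^{1/MN}$. Three properties follow from
Eq.~\eqref{eq:Z}.

(i) $\|A\|_{M,N}$ decreases in $M$ and $N$ to a limit $\|A\|$. If
every leg is supported on at most $D$ states, then
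$\|A\|\le\|A\|_{2,2}\le D\|A\|$, since the ranks of $\mathsf R$ and
$\mathsf C$ are at most $D^M$ and $D^N$.

(ii) An orthogonal projector applied to a leg multiplies $\mathsf R$
or $\mathsf C$ by a projector, and so cannot increase $\|A\|_{M,N}$.

(iii) A torus with different tiles $X_i$ has contraction at most
$\prod_i\|X_i\|_{M,N}$ in absolute value. This chessboard estimate
\cite{FILS} is H\"older's inequality, applied to rows and then to
columns. By multilinearity it implies the triangle inequality for
$\|\cdot\|$.

Starting from a tensor $A_0$ with $\|A_0\|>0$ and legs of dimension
at most $D$, step $j=1,2,\ldots$ has two parts.

{\it Doubling:} Join $A_{j-1}$ to its mirror image, along the right
leg for odd $j$ and along the top leg for even $j$. The result $B_j$
covers $2^j$ original cells and has height
$L_j=2^{\lfloor j/2\rfloor}$. Two of its legs are enlarged, to a
length of $2^{\lceil j/2\rceil}$ cells.

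{\it Truncation:} Apply an orthogonal projector of rank at most $D$
to each enlarged leg. The result is $A_j$.

We regard a leg as the full tensor product of the original legs along
it. The projectors on this space are arbitrary, and we call a choice
of them a {\it scheme}. In orthonormal bases of their ranges, $A_j$
has at most $D^4$ elements and a truncation is at most a $D\times D^2$
matrix. Isometries chosen from local singular values or from an
environment are special cases.

Let $\phi_j=2^{-j}\ln\|A_j\|$, so that $-\phi_0$ is the exact free
energy per cell in units of the temperature. Since
$\|B_j\|=\|A_{j-1}\|^2$, property (ii) shows that $\phi_j$ decreases.
By (i), its limit equals the computed value
$\lim_j2^{-j}\ln\|A_j\|_{2,2}$. The error of the scheme is thus
\begin{equation}
\Delta=\phi_0-\lim_j\phi_j\ge0 .
\end{equation}
In particular, optimizing the projectors amounts to minimizing the
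computed free energy.

For a density matrix $\rho$, let $\delta(\rho;D)$ be the sum of all
but its $D$ largest eigenvalues. If $\rho$ is a reduced density matrix
of a unit vector, this discarded weight is the squared distance from
that vector to the vectors of Schmidt rank at most $D$.

Cut the exact torus along two opposite mirror lines. The two halves
define the same vector, and we denote its normalization by $\Omega$.
The {\it environment} of a leg on the cut is the reduced density
matrix of $\Omega$ on that leg, in the limit of large square tori. We
pass to a subsequence if necessary.

\medskip\noindent{\bf Proposition 1.} {\it Let $\delta_j$ be the
larger discarded weight of the environments of the two legs enlarged
at step $j$. If
\begin{equation}\label{eq:cond}
\sum_{j=1}^J\sqrt{2^{-j}\delta_j}\le2^{-(J+3)/2},
\end{equation}
then some scheme has $\Delta\le2^{-J}\ln(2D^2)$.}

\smallskip{\it Proof.} Normalize $\|A_0\|=1$. For $j\le J$, project
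onto the $D$ leading eigenvectors of each environment. By (ii), all
resulting tiles have norm at most one.

For such a tile $X$, replace one block of the exact torus by $X$,
divide by the exact partition function, and call the large-torus
limit $1-d(X)$. Cut along any leg of $X$, and let $y$ be the vector of
the half containing $X$, with the same normalizing factor as $\Omega$.
In the limit,
\[
(\Omega,y)=1-d(X),\qquad |y|^2\le\|X\|^2\le1 .
\]
The second relation follows from (iii), because $|y|^2$ is the
insertion of $X$ together with its mirror image. Hence
$|y-\Omega|^2\le2d(X)$.

Doubling replaces $1-d$ by $|y|^2\ge2(\Omega,y)-1$, so
$d(B_j)\le2d(A_{j-1})$. Truncation replaces $y$ by $\Pi y$. With
$Q=1-\Pi$ and $|Q\Omega|^2=\delta$, it replaces $d$ by
\[
d+(Q\Omega,y)\le d+\delta+\sqrt{2d\delta}
\le(\sqrt d+\sqrt\delta)^2 .
\]
Therefore
\[
\sqrt{2^{-j}d(A_j)}\le\sqrt{2^{1-j}d(A_{j-1})}
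+2\sqrt{2^{-j}\delta_j}.
\]
Since $d(A_0)=0$, Eq.~\eqref{eq:cond} gives $d(A_J)\le1/2$, and so
$\|A_J\|\ge1/2$.

For $j>J$, an enlarged leg is supported on at most $D^2$ states. Split
this support into $D$ orthogonal subspaces of dimension at most $D$.
By the triangle inequality, projecting onto one of them loses at most
a factor $D$ in norm. Treating both legs in turn gives
$\phi_j\ge\phi_{j-1}-2^{1-j}\ln D$. Summing over $j>J$ completes the
proof. \hfill$\square$

\medskip
For the converse, take a torus of $N\times N$ original cells, $N\ge4$,
and let $J=2\log_2N-3$. Then $A_J$ has width $N/2$ and height $N/4$,
and its bottom leg has just been truncated. Let $Z_j$ be the
contraction of this torus tiled by $A_j$, and put
\[
\gamma_N=\ln Z_0-N^2\phi_0\ge0 .
\]
Let $\rho_N$ be the reduced density matrix, on half of a horizontal
line, of a leading eigenvector of the exact transfer matrix
$\mathsf R^T\mathsf R$.

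\medskip\noindent{\bf Proposition 2.} {\it Every scheme satisfies}
\begin{equation}\label{eq:lower}
\frac{e^{-\gamma_N}}{J}\,\delta(\rho_N;D)
\le\ln\frac{Z_0}{Z_J}\le N^2\Delta+\gamma_N .
\end{equation}

{\it Proof.} The right inequality follows from
$\ln Z_J\ge N^2\phi_J$. For the left one we may assume $Z_J>0$. Let
$\mathsf T_j$ and $\mathsf T_j'$ be the matrices
$\mathsf R^T\mathsf R$ built from $A_j$ and $B_j$. All act on the
space of the same bottom line. With $p=N/(4L_j)$, half of the torus is
$\Omega_j=\mathsf T_j^{\,p}$. Doubling is exact, so
$\Omega_{j-1}=(\mathsf T_j')^p$. We claim that
\begin{equation}\label{eq:overlap}
\Tr\Omega_j\Omega_{j-1}\ge\Tr\Omega_j^2=Z_j .
\end{equation}

For odd $j$ the new projectors lie on horizontal lines, and
$\mathsf T_j=P\mathsf R^TP'\mathsf RP$, where $\mathsf R$ is the row
of $B_j$. A unit eigenvector $\psi$ of $\mathsf T_j$ with eigenvalue
$\lambda>0$ obeys $P\psi=\psi$, so
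$(\psi,\mathsf T_j'\psi)\ge\lambda$. Jensen's inequality gives
$(\psi,\Omega_{j-1}\psi)\ge\lambda^p$. Multiplying by $\lambda^p$ and
summing proves the claim.

For even $j$ the new projectors lie on vertical lines. The left side
of Eq.~\eqref{eq:overlap} is a torus with $A_j$ in one half and $B_j$
in the other. Its $M$ columns are still mirror images of one column
$\mathsf C$, so it equals $\|\mathsf C\|_M^M$. Inserting the missing
projectors cannot increase this norm and produces $Z_j$.

Let $\hat\Omega_j=\Omega_j/\sqrt{Z_j}$. By Eq.~\eqref{eq:overlap},
\[
\|\hat\Omega_j-\hat\Omega_{j-1}\|_2^2
\le2-2\sqrt{Z_j/Z_{j-1}}\le\ln(Z_{j-1}/Z_j).
\]
The Cauchy--Schwarz inequality now gives
$\|\hat\Omega_J-\hat\Omega_0\|_2^2\le J\ln(Z_0/Z_J)$. The last
projector $\Pi$ on one half of the bottom line fixes $\hat\Omega_J$.
Hence the same squared distance is at least
\[
\frac{\Tr[(1-\Pi)\mathsf T_0^{N/2}]}{Z_0}
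\ge\frac{\lambda_{\max}^{N/2}}{Z_0}\,\delta(\rho_N;D).
\]
Finally, $\lambda_{\max}^{N/2}\ge e^{N^2\phi_0}$ by (i).
\hfill$\square$

\section{Convergence and Critical Behavior for the Triangular-Lattice
Ising Model}

We now take the ferromagnet with coupling $K=1/T$, and write
\[
g=\tanh2K,\qquad v=\tanh K,\qquad t=\tfrac12-g .
\]
The variable $t$ vanishes linearly at $T_c=4/\ln3$ and is positive
above $T_c$.

Place the spins at the integer points $(x,y)$ with $x+y$ even. Bonds
run along the diagonals and horizontally over a distance two. At the
midpoint of each horizontal bond insert an auxiliary spin, coupled to
both ends with strength $K'$, where $\cosh2K'=e^{2K}$. Summing over it
restores the bond, times the constant $2e^K$. Every integer
horizontal or vertical line is now a mirror. A unit cell has weight
\[
\exp[K\sigma\sigma'+\tfrac12K'(\sigma\tau+\sigma'\tau')],
\]
where $\sigma,\sigma'$ are its original spins and $\tau,\tau'$ are the
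auxiliary spins in the same rows. Label each side by the pair of spins
at its ends. The tensor $A_0$ equals this weight when the four pairs
agree at the corners, and vanishes otherwise. There are two cells per
site, so the best error per site is $E_D(T)=2\inf\Delta$, the infimum
being over all schemes with cutoff $D$.

\medskip\noindent{\bf Theorem.} {\it As $D\to\infty$:

(a) $\sup_{T>0}E_D(T)=D^{-4+o(1)}$.

(b) For fixed $0<s\le6/5$ and $t=D^{-s}$,
\begin{equation}\label{eq:theta}
E_D=D^{-\theta(s)+o(1)},\qquad
\theta(s)=4+\frac{(6-5s)^2}{12s}.
\end{equation}
The upper bound also holds at $t=-D^{-s}$.

(c) At $T_c$, on the torus with $D^{6/5}\le N<2D^{6/5}$, every scheme
has $N^{-2}\ln(Z_0/Z_J)\ge D^{-4-o(1)}$.}

\medskip
To prove this we need the discarded weights and $\gamma_N$, uniformly
in temperature. Below, $C$ denotes constants independent of $T$, $D$,
and all lengths.

{\it Reduction to spin chains:} Along either direction a period is two
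cells. We describe a horizontal line by its original spins, one per
period, and a vertical line by all its spins, two per period. The
vector on the legs arises from the spin-chain vector by an isometry.
On a horizontal line this isometry attaches each auxiliary spin with
amplitude equal to the square root of its conditional probability. On
either line it then copies each spin to the two adjacent legs. Its
operator Schmidt rank is at most four at each end of a segment. Thus
\begin{equation}\label{eq:16}
\delta(\rho_{\rm chain};16D)\le\delta(\rho_{\rm leg};D)
\le\delta(\rho_{\rm chain};\lfloor D/16\rfloor).
\end{equation}

Each element of an environment is the Gibbs expectation of a local
function, namely an indicator times a ratio of cell weights. There is
only one Gibbs measure invariant under translations and spin reversal
\cite{GH}. We may therefore compute each environment from the leading
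eigenvector of the transfer matrix across its own line, and then let
the length of that line grow.

{\it Fermion symbols:} We use the standard fermion representation
\cite{SML}. With Pauli matrices $\sigma^1,\sigma^3$, put
$a_x=(\prod_{y<x}\sigma^1_y)\sigma^3_x$ and $b_x=a_x\sigma^1_x$. These
operators anticommute, $a_x^2=-b_x^2=1$, and
\[
\sigma^1_x=a_xb_x,\qquad \sigma^3_x\sigma^3_{x+1}=-a_{x+1}b_x .
\]
They are antiperiodic in the sector even under spin reversal and
periodic in the odd sector. Our rings have an even number of periods.

A Gaussian vector is specified by relations
$b_x\psi=\sum_yu_{xy}a_y\psi$, with $u$ real orthogonal. A periodic
$u$ has a unitary symbol $u(k)$, where $z=e^{ik}$ is the shift by one
period. Multiplying $\psi$ by $\exp(\lambda a_yb_x)$ transforms the
graph $b=ua$ by the hyperbolic rotation of angle $2\lambda$ in the
$(b_x,a_y)$ plane.

\medskip\noindent{\bf Lemma 1.} {\it In both directions the leading
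eigenvector is Gaussian, with a symbol independent of the ring size.
Outside any neighborhood of $(k,t)=(0,0)$, each $k$ derivative of $u$
is bounded uniformly in $t$. Near $(0,0)$,
\begin{equation}\label{eq:dirac}
u=u_0+\frac{\beta}{|\beta|}\Gamma,\qquad |\beta|\asymp|k|+|t|,
\end{equation}
where $u_0$, $\Gamma$, and the complex scalar $\beta$ are analytic in
$(k,t)$, and $\Gamma$ has rank one and norm one.}

\smallskip{\it Proof.} Consider first a horizontal line, and let
$m_w(u)=(u+w)/(1+\bar wu)$. The horizontal bonds, at half strength,
act by $m_{-vz}$. To pass to the next row, adjoin new spins with
$\sigma^1=1$ at the odd positions $o$, and multiply by the zigzag bonds
joining them to the old spins at the even positions $e$. With
$\zeta=e^{ik/2}$, the relations become
\begin{align*}
b_e+g\zeta a_o&=u\,(a_e+g\bar\zeta b_o),\\
b_o+g\zeta a_e&=a_o+g\bar\zeta b_e .
\end{align*}
Summing over the old spins annihilates $a_e+b_e$. Eliminating $a_e$
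leaves $b_o=m_w(u)a_o$, with $w=1-g^2(1+z)$.

A full row thus acts by $m_{-vz}\circ m_w\circ m_{-vz}$. For $z\ne-1$
the matrix of this map is positive definite, with equal diagonal
entries and upper off-diagonal entry $(1+g)\beta$, where
\[
\beta=(1-g)(1+v^2z^2)-2vz .
\]
The attracting fixed point is $\beta/|\beta|$, in agreement with
Stephenson's symbol for row correlations \cite{Stephenson}, and the
repelling one is $-\beta/|\beta|$. We have
\[
\operatorname{Im}\beta=-2v\sin k\,[1-(1-g)v\cos k],
\]
while $\beta=2t(1+v^2)$ at $k=0$ and $\beta=1+v^2$ at $k=\pi$. At
antiperiodic momenta $\beta$ is not real. Iteration from the constant
vector, $u=1$, therefore shows that the Perron vector has symbol
$\beta/|\beta|$. On the closed range $|t|\le1/2$, the only zero of
$\beta$ is $(0,0)$, and the stated properties follow.

For a vertical line, $\mathsf C$ is proportional to $V_eWV_o$. Here
$W=\exp(K\sum\sigma^3_y\sigma^3_{y+1})$, and $V_e,V_o$ apply
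$\exp(\lambda\sigma^1)$ to the even and odd spins, with
$\tanh2\lambda=e^{-2K}$. The one-particle matrix of
$\mathsf C^T\mathsf C$ is positive and preserves $|b|^2-|a|^2$. Hence,
apart from a constant per spin, $\mathsf C^T\mathsf C$ equals
$\exp(\sum G_{xy}a_yb_x)$ in each sector, with an analytic
$2\times2$ symbol $G(k,t)$. Its vacuum has as symbol the unitary polar
factor of $G$. The one-particle eigenvalues are $e^{\pm2\omega_+}$ and
$e^{\pm2\omega_-}$, where $\omega_\pm$ are the singular values of $G$.

The one-particle matrix is similar to the square of the matrix for
$V_e^2W$ followed by exchange of the sublattices. On
$(b_e,a_e,b_o,a_o)$, with $\hat c=\cosh2K$ and $\hat s=\sinh2K$, the
latter is
\[
\begin{pmatrix}
0&-\hat s\zeta&\hat c&0\\
-\hat s\bar\zeta&0&0&\hat c\\
\hat c^2/\hat s&\hat c/\hat s&-\bar\zeta&-\hat c\zeta\\
\hat c/\hat s&\hat c^2/\hat s&-\hat c\bar\zeta&-\zeta
\end{pmatrix}.
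\]
Its eigenvalues $\xi$ satisfy
\[
(\xi+\xi^{-1})^2+2(\xi+\xi^{-1})\cos\tfrac k2=\frac8{1-4t^2}.
\]
For $|k|\le\pi$ this gives
\begin{equation}\label{eq:omega}
2\cosh\omega_\pm=\sqrt{\cos^2\tfrac k2+\frac8{1-4t^2}}
\pm\cos\tfrac k2 .
\end{equation}
Only $\omega_-$ can vanish, and only at $(0,0)$, where
$\omega_-^2\sim(k^2+64t^2)/12$. Near that point choose analytic unit
eigenvectors $e_1$ of $G^*G$ and $e_2$ of $GG^*$ for the simple
eigenvalue $\omega_-^2$. Then Eq.~\eqref{eq:dirac} holds with
$\beta=e_2^*Ge_1$, $\Gamma=e_2e_1^*$, and
$u_0=G(1-e_1e_1^*)/\omega_+$.

It remains to treat $K\to0$ and $K\to\infty$. Put
$e^{-2K}=\cos\vartheta$. The factor $V_e$ sends $u$ to
\[
\frac1{1+u_{ee}\cos\vartheta}
\begin{pmatrix}
u_{ee}+\cos\vartheta&u_{eo}\sin\vartheta\\
u_{oe}\sin\vartheta&u_{oo}+\det u\,\cos\vartheta
\end{pmatrix},
\]
and $V_o$ acts likewise. The factor $W$ sends $u$ to
$(u+gS)(1+gS^*u)^{-1}$, where $-S$ is the one-site shift. At
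$\vartheta=0$ the composite map is identically $1$ near $u=1$. At
$\vartheta=\pi/2$ it is identically $S$ near $u=S$. The implicit
function theorem gives an attracting fixed point, smooth in
$(k,\vartheta)$ up to each endpoint. This is the polar factor of $G$,
since only the dominant invariant subspace is attracting.

Continuity from $K=0$ shows that the antiperiodic vacuum is even at
all temperatures, so it is the Perron vector. In the same way, the
periodic vacuum is even for $t>0$. \hfill$\square$

\medskip\noindent{\bf Lemma 2.} {\it At $t=0$, $\gamma_N\le C$. For
small $t>0$, $\gamma_N\le CN^2e^{-tN/C}$ whenever the right side is at
most one.}

\smallskip{\it Proof.} Apart from the constant per cell, each sector
contributes to $Z_0=\Tr(\mathsf C^T\mathsf C)^{N/2}$ the factor
$\exp[\frac N2\sum_k(\omega_++\omega_-)]$, times a sum over
occupations of the allowed parity. An occupied mode has weight
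$e^{-N\omega}$, and $\omega_\pm\ge(|k|+|t|)/C$ by
Eq.~\eqref{eq:omega}.

At $t=0$, the function $\omega_++\omega_-$ is smooth on $[0,2\pi]$.
Replacing its sum by the integral costs $O(1/N)$, and
$\prod(1+e^{-N\omega})$ is bounded. For $t>0$ the same function is
periodic, analytic, and bounded in $|\operatorname{Im}k|<t/C$, so the
replacement costs $O(Ne^{-tN/C})$. The odd sector then contains no
vacuum, and the nonempty occupations have total weight
$O(Ne^{-tN/C})$. \hfill$\square$

\medskip
{\it Entanglement spectrum:} The next formula is the one predicted by
conformal field theory \cite{CC}. Versions at criticality and for
infinitely long intervals are known for quantum spin chains
\cite{Korepin}. We need it uniformly in the crossover, and use the
dyadic method familiar from Hankel operators \cite{Peller}.

\medskip\noindent{\bf Lemma 3.} {\it Let $\rho$ be the reduced density
matrix of either Gaussian vector on an interval $I$ of $\ell$ periods,
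in the infinite chain or in a ring of at least $2\ell$ periods. Put
$n=\ln\min(\ell,1/|t|)$. For $0<\alpha\le1$ and $\eta>0$,}
\begin{equation}\label{eq:renyi}
\Big|\ln\Tr\rho^\alpha-\frac n{12}\Big(\frac1\alpha-\alpha\Big)\Big|
\le\eta n+C_{\alpha,\eta}.
\end{equation}

{\it Proof.} Write the singular values of $U=1_Iu1_I$ as
$\tanh(\varepsilon_i/2)$. Then \cite{Peschel}
\[
\rho\cong\bigotimes_i
\frac{\operatorname{diag}(1,e^{-\varepsilon_i})}{1+e^{-\varepsilon_i}} .
\]
The numbers $\cosh^{-2}(\varepsilon_i/2)$ are the eigenvalues of
$1-U^*U=Y^*Y$, where $Y=(1-1_I)u1_I$.

Call a family of operators $X$ {\it negligible} if $\|X\|_p^p$ is
uniformly bounded for each $0<p\le1$. This quantity is subadditive
\cite{McCarthy}. We use two examples.

First, the matrix $rF(r(x+y))$, with $x,y\ge0$ and $0<r\le1$, is
negligible if $F$ and its derivatives decay rapidly, with uniform
bounds. Indeed, drop the rows with $rx\ge m$, divide the others into
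$m^2$ intervals, and expand in $x$ to order $j$ on each. This
approximation has rank at most $(j+1)m^2$ and Hilbert--Schmidt error
$O(m^{-j})$. The example covers the contribution to $Y$ of a {\it bump
of scale} $r$, meaning a symbol supported in $|k|\le2r$ whose $j$th
derivatives are $O(r^{-j})$. Uniformly smooth symbols also contribute
negligibly.

Second, a bounded symbol supported in $|k|\le2/\ell$ gives a
negligible operator when restricted to $I$. This follows by expanding
$e^{ikx}$ in powers of $kx$.

Consider the infinite chain. Put $\mu=e^{-n}$ and
$q=(1-\mu)/(1+\mu)$, and define, for $|k|<\pi$,
\[
\chi(k)=\frac2\pi\sum_{x\ge1}\frac{q^x\sin kx}{x}
=\frac2\pi\arctan\frac{\tan(k/2)}\mu-\frac k\pi .
\]
If $\mu$ is bounded away from zero, then $u$ is uniformly smooth or
$\ell$ is bounded. In either case $Y$ is negligible, which suffices.
So let $\mu$ be small.

For $|t|\le|k|$ near the origin, $\beta/k$ is a smooth nonvanishing
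function of $k$ and $t/k$. Let $\Gamma_0$ be the value of
$\Gamma\,\partial_k\beta/|\partial_k\beta|$ at $(0,0)$. For small
$|k|\ge\mu$, Eq.~\eqref{eq:dirac} gives
\[
\partial_k^j[u-u_0(0,0)-\Gamma_0\chi]
=O\big((|k|+\mu/|k|)\,|k|^{-j}\big).
\]
A dyadic partition of unity splits this difference into a uniformly
smooth symbol, bumps of scales $r=2\mu,4\mu,\ldots$ with coefficients
$O(r+\mu/r)$, and a piece supported in $|k|\le2\mu$. The last piece is
a bump if $\mu=|t|$, and falls under the second example if
$\mu=1/\ell$. Since $\sum_r(r+\mu/r)^p$ is bounded, replacing $u$ by
$\Gamma_0\chi$ changes $Y$ negligibly.

For this symbol each end of $I$ contributes, up to a phase, the first
$\ell$ columns of
\[
H_{xy}=\frac{q^{x+y+1}}{\pi(x+y+1)},\qquad x,y\ge0 .
\]
Because $q^\ell\le e^{-2}$, the columns $y\ge\lfloor\ell/2\rfloor$ are
negligible by the first example, with $r=1/\ell$. The remaining
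columns of the two ends occupy disjoint halves of $I$. Thus, up to
isometries and zero modes,
\begin{equation}\label{eq:HH}
1-U^*U=H^2\oplus H^2+\text{negligible}.
\end{equation}

The same holds on a ring of $M\ge2\ell$ periods. To see this, split
$u$ into a uniformly smooth symbol, bumps of dyadic scales
$r\ge1/M$, and a piece supported in $|k|\le2/M$. The last piece has
bounded rank on the ring and is negligible on the line. For a bump,
Poisson summation adds to $U_{xy}$ the terms $\pm rF(r(x-y+mM))$ with
$m\ne0$. Here $|x-y+mM|\ge|m|M/2$. After reversing one index, each
term is $(rM|m|)^{-j}$ times a matrix from the first example, for any
$j$. The smooth symbol is treated likewise, and the sum over $r$ and
$m$ is negligible.

Now $H=\int_\mu^1f_wf_w^T\,dw$, where
\[
f_w(x)=\sqrt{\frac2\pi}\,\frac{(1-w)^x}{(1+w)^{x+1}},\quad
(f_w,f_{w'})=\frac1{\pi(w+w')}.
\]
With $w=e^{-\xi}$, its nonzero spectrum is that of the kernel
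$[2\pi\cosh((\xi-\xi')/2)]^{-1}$ on $L^2(0,n)$. This kernel has
Fourier transform $1/\cosh\pi\nu$. By the Kac--Murdock--Szeg\H{o}
theorem \cite{KMS}, the number of eigenvalues above a fixed positive
level is $n/(2\pi)$ times the length of the set where the transform
exceeds that level, plus $o(n)$.

A negligible operator has boundedly many singular values above any
fixed threshold. Weyl's inequalities and Eq.~\eqref{eq:HH} therefore
give, uniformly in the other parameters,
\[
\#\{i:\varepsilon_i\le\varepsilon\}=n\varepsilon/\pi^2+o(n).
\]
Moreover, $\chi$ is a sum of $O(n)$ bumps and a smooth symbol, so
$\|H\|_p^p\le C_pn$. The count is then at most $C_p'ne^{p\varepsilon}$
for every $p>0$. By dominated convergence, $n^{-1}\ln\Tr\rho^\alpha$
tends to
\[
\frac1{\pi^2}\int_0^\infty
\ln\frac{1+e^{-\alpha\varepsilon}}{(1+e^{-\varepsilon})^\alpha}\,
d\varepsilon=\frac1{12}\Big(\frac1\alpha-\alpha\Big).
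\]
This proves Eq.~\eqref{eq:renyi}. \hfill$\square$

\medskip
{\it Discarded weights:} The $D$th eigenvalue of $\rho$ satisfies
$\lambda_D^\alpha\le\Tr\rho^\alpha/D$, and
$\delta\le\lambda_D^{1-\alpha}\Tr\rho^\alpha$. By Lemma 3, for every
$\eta>0$,
\begin{equation}\label{eq:up}
\delta(\rho;D)\le C_{\alpha,\eta}\,D^{1-1/\alpha}\,
e^{n(\alpha^{-2}-1)/12+\eta n}.
\end{equation}

Conversely, suppose that $n=(s+o(1))\ln D$ with $0<s<6$, and fix
$\alpha<s/6$. Give the index $i$ probability
$\lambda_i^\alpha/\Tr\rho^\alpha$. Markov's inequality and
Eq.~\eqref{eq:renyi}, at exponents on either side of $\alpha$, show
that this distribution concentrates on indices with
\[
-\ln\lambda_i=n(1+\alpha^{-2})/12+o(n).
\]
Each has probability $e^{-n/(6\alpha)+o(n)}$, so there are
$e^{n/(6\alpha)+o(n)}\gg D$ of them. Almost all are discarded, and
hence $\delta\ge e^{-n(1/\alpha-1)^2/12+o(n)}$. Letting
$\alpha\uparrow s/6$ gives
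\begin{equation}\label{eq:down}
\delta(\rho;D)\ge D^{-(6-s)^2/(12s)-o(1)}.
\end{equation}
By Eq.~\eqref{eq:16}, both estimates hold for the legs.

\medskip
{\it Proof of the Theorem.} A leg enlarged at step $j$ has
$e^{2n}\le\ell^2\le2^j$. Equation~\eqref{eq:up} therefore gives
\[
2^{-j}\delta_j\le C_{\alpha,\eta}\,2^{\eta j}D^{1-1/\alpha}
e^{n(\alpha^{-2}-25)/12}.
\]
At $\alpha=1/5$ the last factor equals one, at every scale and every
temperature. If $|t|=D^{-s}$ with $s\le6/5$, we may instead take
$\alpha=s/6$ and use $e^n\le D^s$. In the two cases
\[
2^{-j}\delta_j\le C_{\alpha,\eta}\,2^{\eta j}D^{-\theta},
\]
with $\theta=4$ and $\theta=3/s+25s/12-1=\theta(s)$, respectively.
Choose $J=\lfloor\theta\log_2D/(1+2\eta)\rfloor$. The sum in
Eq.~\eqref{eq:cond} is $O(2^{-(1+\eta)J/2})$, so Proposition 1 applies
for large $D$ and yields
\[
\Delta\le2D^{-\theta/(1+2\eta)}\ln(2D^2).
\]
Since $\eta$ is arbitrary, this proves the upper bounds in (a) and
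(b).

For the lower bound in (b), take $t=D^{-s}$ and a power of two $N$
between $D^s\ln^2D$ and twice that number. Half of the ring has
$n=s\ln D$. By Lemma 2, $\gamma_N$ is smaller than any power of $1/D$.
Equations~\eqref{eq:lower} and \eqref{eq:down} give, for every scheme,
\[
\Delta\ge D^{-2s-(6-s)^2/(12s)-o(1)}=D^{-\theta(s)-o(1)}.
\]
The case $s=6/5$ completes (a). For (c), we have $n=\ln(N/4)$ and
$\gamma_N\le C$. The left inequality in Eq.~\eqref{eq:lower} gives
$\ln(Z_0/Z_J)\ge D^{-8/5-o(1)}$, while $N^2\le4D^{12/5}$.
\hfill$\square$

\medskip
{\it Critical properties:} The exact free energy obeys
$\phi_0''(K)=B\ln(1/|K-K_c|)+O(1)$ near $K_c$, with $B>0$
\cite{Exact}. Use the schemes constructed above, and let
$h^2=D^{-4+o(1)}$ be their uniform error bound. The second difference
quotient of the computed $\phi$, with step $h$, differs from the exact
one by at most $2$. It therefore equals
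\[
B\ln\frac1{\max(h,|K-K_c|)}+O(1).
\]
The logarithmic specific heat, corresponding to $y_T=1$, is thus
reproduced down to $|T-T_c|=D^{-2+o(1)}$. Any point where this
quotient is within a constant of its supremum locates $T_c$ to the
same accuracy.

\section{Conclusion}

For the triangular-lattice Ising ferromagnet, the optimal convergence
exponent of block renormalization, uniformly in temperature, is
exactly four. This agrees with the fit of Ref.~\cite{UON} on the
square lattice. The exponent comes from the R\'enyi index $1/5$, at
which the bound on the discarded weight grows in proportion to the
area of a block. For $2c$ independent layers, with central charge $c$,
both $\ln\Tr\rho^\alpha$ and $\gamma_N$ are multiplied by $2c$. The
same proof, with $\alpha=(1+12/c)^{-1/2}$ and $s=3\alpha/c$, gives the
exponent $\sqrt{1+12/c}-1$. This is always smaller than the value
$12/(c+\sqrt{12c})$ suggested by Ref.~\cite{PMTM}.

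We have not shown that the local truncation rule of HOTRG attains the
optimum. At $T_c$ itself, our lower bound is for a finite torus and
not for the thermodynamic limit. The hexagonal rewiring of
Refs.~\cite{LN,HB} and the schemes with disentanglers \cite{Evenbly}
lie outside the class treated here. Propositions 1 and 2 use only
mirror symmetry, so they apply to interacting models as soon as the
R\'enyi entropies and finite-size corrections are controlled.

\end{document}
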